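\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\stp}{P_{\mathrm{sp.trees}}}
\DeclareMathOperator{\fp}{P_{\mathrm{forests}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\rk}{rk_+}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}
\title[Near-linear Formulations for Bounded-genus Graphs]{Near-linear Extended Formulations for the Spanning Tree Polytope of Bounded-genus Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spanning tree polytope of a connected $n$-vertex graph of genus $g$ has extension complexity at most $2^{O(g)} n \log^4 n$. For every fixed surface other than the sphere, the best previous bound was $O(n^{3/2})$, due to Fiorini, Huynh, Joret and Pashkovich~\cite{FHJP17}. Our bound is within a polylogarithmic factor of the linear bound that they conjectured.
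\end{abstract}

\maketitle
\sloppy

\section{Introduction}

An \emph{extended formulation} of a polytope $P$ is a system of linear equations and inequalities whose solution set projects onto $P$. The least number of inequalities in such a system is the \emph{extension complexity} $\xc(P)$. We study this parameter for the \emph{spanning tree polytope} of a connected simple graph $G=(V,E)$,
$$
\stp(G) = \conv\{\chi^T \in \R^E \mid T \subseteq E \text{ is a spanning tree of } G\}\,.
$$

The classical formulations of Wong~\cite{Wong80} and Martin~\cite{Martin91} show that $\xc(\stp(G)) = O(|V|\cdot|E|)$. In the planar case, Williams~\cite{Williams02} used duality to do much better.

\begin{thm}\label{thm:Williams}
If $G=(V,E)$ is connected and planar, then $\xc(\stp(G)) = O(|V|)$.
\end{thm}

Fiorini, Huynh, Joret and Pashkovich~\cite{FHJP17} considered surfaces of \emph{genus} $g$, meaning spheres with $g$ handles or with $g$ crosscaps. By deleting vertices until the graph is planar, they obtained the following bound.

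\begin{thm}\label{thm:FHJP}
If $G=(V,E)$ is connected and embeds in a surface of genus $g \geqslant 1$, then $\xc(\stp(G)) = O(g^{1/2}|V|^{3/2} + g^{3/2}|V|^{1/2})$.
\end{thm}

Aprile, Fiorini, Huynh, Joret and Wood~\cite{AFHJW21} later extended the $O(|V|^{3/2})$ bound to every proper minor-closed class. As far as we know, the exponent $3/2$ has not been lowered for any surface of positive genus, not even for the torus or the projective plane. Our main result lowers it to $1+o(1)$ for all of them. Throughout, $2^{O(g)}$ stands for $2^{O(g+1)}$ and logarithms are binary.

\begin{thm}\label{thm:main}
If $G=(V,E)$ is connected and embeds in a surface of genus $g$, then $\xc(\stp(G)) \leqslant 2^{O(g)} |V| \log^4 |V|$. In particular, $\xc(\stp(G)) = O(|V|\log^4|V|)$ on every fixed surface.
\end{thm}

The proof in fact gives the exponent $2+\log 3 < 3.6$ in place of $4$. When $G$ is $2$-connected, $\stp(G)$ has dimension $|E|-1$, so for fixed $g$ the theorem is optimal up to the logarithmic factor. It improves on Theorem~\ref{thm:FHJP} by a polynomial factor whenever $1 \leqslant g \leqslant \varepsilon \log |V|$, for an absolute constant $\varepsilon>0$. For much larger $g$, Theorem~\ref{thm:FHJP} remains the better bound.

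Theorem~\ref{thm:main} confirms the following conjecture from~\cite{FHJP17} up to a polylogarithmic factor. The conjecture itself remains open.

\begin{conj}
On every fixed surface, connected graphs $G=(V,E)$ satisfy $\xc(\stp(G)) = O(|V|)$.
\end{conj}

For unrestricted graphs there is no bound linear in the dimension: Pelleriti and Pokutta~\cite{PP26} recently proved a superquadratic lower bound for complete graphs.

It is also shown in~\cite{FHJP17} that $\xc(\stp(G)) = O(k^2|V|)$ if $G$ can be made planar by deleting $k \geqslant 1$ vertices. Theorem~\ref{thm:main} yields an analogue for all surfaces.

\begin{thm}\label{thm:apex}
Let $G=(V,E)$ be connected, and suppose that $G-X$ embeds in a surface of genus $g$ for some set $X$ of at most $k$ vertices. Then $\xc(\stp(G)) \leqslant 2^{O(g)}|V|\log^4|V| + O(k^2|V|)$.
\end{thm}

We prove Theorem~\ref{thm:main} by factorizing the slack matrix of the inequalities $x(E(U)) \leqslant |U|-1$. If all cycles of $G[U]$ are null-homologous, then Martin's rooted trees and Williams' dual trees suffice, much as in the protocols of~\cite{AFHJW21}. For the other sets $U$, we express the slack in terms of the number of times a path crosses a cut in a double cover of the surface, rounded down to an even integer. We then cancel these crossings in pairs along a recursive decomposition of the graph. The key point is that gluing two regions with $w$ boundary edges costs only about $w^2$ inequalities, rather than the obvious $w^3$.

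Some of the tools are borrowed. Double covers are a standard device for handling parity, and were used for extended formulations on the projective plane in~\cite{CFHW22}. Enumerating mod~$2$ homology classes at a cost of $2^{O(g)}$ is familiar from algorithms for surface graphs~\cite{EN11}. Summarizing a region by the way paths between its boundary points must cross is inspired by the dense distance graphs of Fakcharoenphol and Rao~\cite{FR06}.

\section{The Proofs}

We begin with notation and the known results that we use. For a vertex set $U$, let $E(U)$ and $\delta(U)$ be the sets of edges with two ends and with exactly one end in $U$, respectively. We write $[\mathcal{A}]$ for $1$ if the statement $\mathcal{A}$ holds and for $0$ otherwise. Let $\beta = \log 3$.

The \emph{non-negative rank} $\rk(M)$ of a non-negative matrix $M$ is the least number of non-negative vectors generating a cone that contains every row of $M$. We use the following facts without comment. Non-negative rank is subadditive under sums, and under partitions of the rows or of the columns. In particular, it is at most the number of distinct columns. It does not increase when the rows are replaced by non-negative combinations of rows, and likewise for columns.

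The next theorem combines Edmonds' description of $\stp(G)$~\cite{Edmonds71} with Yannakakis' factorization theorem~\cite{Yannakakis91}.

\begin{thm}\label{thm:slack}
Let $G=(V,E)$ be connected. For non-empty $U \subseteq V$ and spanning trees $T$, let $S_G(U,T) = |U|-1-|T\cap E(U)|$. Then $\xc(\stp(G)) \leqslant |E| + \rk(S_G)$.
\end{thm}

The \emph{Euler genus} of a surface is $2$ minus its Euler characteristic, and is at most twice its genus. The planarization theorem of Djidjev and Venkatesan~\cite{DV95} and the separator theorem of Lipton and Tarjan~\cite{LT79} together give the following.

\begin{thm}\label{thm:separator}
Every $m$-vertex graph embedded in a surface of Euler genus $\gamma$ has a set of $O(\sqrt{(\gamma+1)m})$ vertices whose deletion leaves only components with at most $2m/3$ vertices.
\end{thm}

We also need some standard topology~\cite{Hatcher02,MT01}. All homology is over $\F_2$. A connected graph embedded in a surface has a cellular embedding in a surface of no larger Euler genus. If $G$ is cellularly embedded in a surface $\Sigma$ of Euler genus $\gamma$, then $H_1(\Sigma)$ is the cycle space of $G$ modulo the span of the face boundaries, and it has dimension $\gamma$. The parity of the number of crossings of two closed curves defines a non-degenerate bilinear form on $H_1(\Sigma)$. Given a non-zero linear form $\omega$ on $H_1(\Sigma)$, call a closed curve \emph{$\omega$-odd} if $\omega$ is $1$ on its class. There is a connected double cover of $\Sigma$, of Euler genus $2\gamma-2$, in which the lifts of a closed curve fail to be closed exactly when the curve is $\omega$-odd.

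\medskip

Our first lemma does not involve graphs. It is the source of the saving from $w^3$ to about $w^2$.

\begin{lem}\label{lem:three}
Let $w$ be a power of $2$. For $y,x \in \{0,\dots,w-1\}^3$, let $M_w(y,x) = 1$ if $[y_1<x_1] = [y_2<x_2] = [y_3<x_3]$, and $M_w(y,x)=0$ otherwise. Then $\rk(M_w) = O(w^2\log^\beta (2w))$.
\end{lem}

\begin{proof}
Suppose that $w = km$ with $k = 2^h \geqslant 2$. We claim that
\begin{equation}\label{eq:rec}
\rk(M_w) \leqslant 3k^2 \rk(M_m) + 24hw^2 + 3k^3m\,.
\end{equation}
This suffices. Indeed, let $f(L) = 4^{-L}\rk(M_{2^L})$ and take $h = \lfloor L/2\rfloor$. Then $k \leqslant m$, and \eqref{eq:rec} gives $f(L) \leqslant 3f(\lceil L/2\rceil) + O(L)$ for $L \geqslant 2$. Hence $f(L) = O((L+1)^\beta)$.

To prove \eqref{eq:rec}, write $x_i = mX_i + x_i'$ and $y_i = mY_i+y_i'$ with $0 \leqslant x_i',y_i' < m$. Let $d_i = X_i - Y_i$ and $s_i = [y_i'<x_i']$. Thus $[y_i<x_i]$ equals $s_i$ if $d_i=0$, and equals $[d_i>0]$ otherwise. We split $M_w$ into five non-negative matrices $N_0,\dots,N_4$. The first is
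$$
N_0(y,x) = [d_1=d_2=d_3]\cdot M_m(y',x')\,.
$$
The condition $d_1=d_2=d_3$ says that $X$ and $Y$ lie on a common line with direction $(1,1,1)$. There are $k^3-(k-1)^3 \leqslant 3k^2$ such lines, so $\rk(N_0) \leqslant 3k^2\rk(M_m)$.

Next we define $N_3$. Let $\lfloor a\rfloor_\ell$ denote $a$ rounded down to a multiple of $2^\ell$. For $0\leqslant \ell\leqslant h$, let
$$
\Delta_\ell = \lfloor X_3\rfloor_\ell - \lfloor Y_3\rfloor_\ell \qquad\text{and}\qquad e_\ell = [d_1=d_2=\Delta_\ell]\,.
$$
Note that $\Delta_0 = d_3$ and $\Delta_h=0$. Moreover $\Delta_\ell - \Delta_{\ell+1} = 2^\ell b_\ell$, where $b_\ell \in \{-1,0,1\}$ is the difference of the $\ell$-th bits of $X_3$ and $Y_3$. Let
$$
N_3 = \sum_{\ell=0}^{h-1}\Big( \tfrac12 e_\ell [b_\ell \neq 0][s_1\neq s_2] + e_{\ell+1}[b_\ell=1]s_1s_2 + e_{\ell+1}[b_\ell=-1]\bar s_1\bar s_2\Big),
$$
where $\bar s_i = 1-s_i$. The $\ell$-th summand depends on $x$ only through $X_1-\lfloor X_3\rfloor_\ell$, $X_2-\lfloor X_3\rfloor_\ell$, $x_1'$, $x_2'$ and the $\ell$-th bit of $X_3$. Hence $\rk(N_3) \leqslant 8hw^2$. Define $N_1$ and $N_2$ in the same way, with the first and second coordinate, respectively, in the role of the third.

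We now evaluate $N_3$. If $I = \{\ell \mid e_\ell=1\}$ is empty, then $N_3=0$. Suppose that it is not. A sum of terms $2^\ell b_\ell$ has the sign of its highest non-zero term. Therefore $I$ is an interval $\{\ell_1,\dots,\ell_2\}$, and $b_\ell=0$ for $\ell_1\leqslant \ell<\ell_2$. If $\ell_2<h$ then $b_{\ell_2}\neq0$, and if $\ell_1>0$ then $b_{\ell_1-1}$ is the sign of $d_3-d_1 \neq 0$. Consequently,
\begin{equation}\label{eq:N3}
N_3 = \tfrac12[d_1\neq0][s_1\neq s_2] + [d_3>d_1]s_1s_2 + [d_3<d_1]\bar s_1\bar s_2 \qquad\text{if } I \neq \emptyset\,.
\end{equation}

Let $N_4 = M_w - N_0-N_1-N_2-N_3$, and fix $X$ and $Y$. Up to permuting the coordinates, one of the following cases occurs.
\begin{itemize}
\item $d_1=d_2=d_3=0$. Then $N_0=M_w$ and $N_1=N_2=N_3=0$, so $N_4=0$.
\item $d_1=d_2=d_3\neq0$. Then $M_w=1$ and $N_1+N_2+N_3 = \frac12\sum_{i<j}[s_i\neq s_j] = 1-N_0$, so $N_4=0$.
\item $d_1=d_2=0\neq d_3$. Then $N_0=N_1=N_2=0$ and $N_3=M_w$, so $N_4=0$.
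\item $d_1=d_2\notin\{0,d_3\}$ and $I\neq\emptyset$. As rounding is monotone and $d_1=\Delta_\ell$ for some $\ell$, the numbers $d_1$ and $d_3$ have the same sign. Thus $M_w=1$. Since $N_0=N_1=N_2=0$, it follows from \eqref{eq:N3} that $N_4$ is $\frac12(\bar s_1+\bar s_2)$ or $\frac12(s_1+s_2)$.
\item None of the above holds, in any order of the coordinates. Then $N_0=\dots=N_3=0$ and at most one $d_i$ is zero, so $N_4=M_w$ depends on at most one $s_i$.
\end{itemize}
So for fixed $y$ and $X$, the entry $N_4(y,x)$ is a sum of non-negative functions, each of a single variable $x_i'$. Hence $N_4 \geqslant 0$ and $\rk(N_4)\leqslant k^3\cdot 3m$, which proves \eqref{eq:rec}.
\end{proof}

The second ingredient is a recursive decomposition. As is customary for planar graphs (see~\cite{FR06,KMS13}), we balance three different quantities in turn.

\begin{lem}\label{lem:decomposition}
Let $G=(V,E)$ be a connected graph with $n\geqslant2$ vertices and maximum degree at most $3$, embedded in a surface of Euler genus $\gamma$. There is a rooted binary tree $\mathcal{D}$ of subsets of $V$, in which the root is $V$, the leaves are the singletons, and every non-leaf is partitioned by its two children, such that
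\begin{enumerate}
\item[(i)] for each $Z\in\mathcal{D}$, the graph $G[Z]$ is connected and $G-Z$ has at most $12$ components;
\item[(ii)] $\sum_{Z\in\mathcal{D}}|\delta(Z)|^2 = O((\gamma+1)n\log n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a vertex set \emph{connected} if it is non-empty and induces a connected graph. Let $Z$ be connected with $|Z|\geqslant2$, and let $\mu : Z\to[0,3]$ be a weight function. We claim that $Z$ can be split into connected sets $Z_1,Z_2$, joined by $O(\sqrt{(\gamma+1)|Z|})$ edges, with $\mu(Z_i)\leqslant\frac23\mu(Z)+1$ for $i=1,2$.

We maintain a partition of $Z$ into connected parts, a tree on the parts whose edges are edges of $G$, and a \emph{central} part $C$ such that every branch of the tree at $C$ has weight at most $\mu(Z)/2$. Initially $C=Z$. While $|C|\geqslant2$, apply Theorem~\ref{thm:separator} to $G[C]$, and replace $C$ by the individual vertices of the separator and the components of the rest. Join these new parts by a tree. Assign the weight of each old branch to the new part it is attached to. Then a weighted centroid of the tree on the new parts is central, and it has at most $\frac23|C|$ vertices. Summing a geometric series, the process creates $O(\sqrt{(\gamma+1)|Z|})$ edges between distinct parts. At the end $C$ is a single vertex, with at most three branches. The heaviest branch has weight between $(\mu(Z)-3)/3$ and $\mu(Z)/2$. Taking its vertices as $Z_1$ proves the claim.

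Build $\mathcal{D}$ from the top by applying the claim to every non-singleton $Z$, with weights depending on the depth $j$ of $Z$. If $j\equiv0 \pmod 3$, every vertex has weight $1$. If $j\equiv1$, each edge of $\delta(Z)$ gives weight $1$ to its end in $Z$. If $j\equiv2$, each component of $G-Z$ gives weight $1$ to one of its neighbors in $Z$. By the first rule, $\mathcal{D}$ has depth $O(\log n)$.

Let $c(Z)$ be the number of components of $G-Z$. We always have $c(Z_i)\leqslant c(Z)+1$, and if $j\equiv2$ then $c(Z_i)\leqslant\mu(Z_i)+1\leqslant\frac23c(Z)+2$. By induction, $c(Z)$ is at most $10$, $11$, $12$ for $j\equiv0,1,2$, respectively. This proves (i).

Let $b=|\delta(Z)|$ and $b_i=|\delta(Z)\cap\delta(Z_i)|$, so that $b_1+b_2=b$ and $|\delta(Z_i)| = b_i+O(\sqrt{(\gamma+1)|Z|})$. We always have $b_1^2+b_2^2\leqslant b^2$, and if $j\equiv1$ then $b_1^2+b_2^2\leqslant b(\frac23b+1)\leqslant\frac34b^2+3$. Let $B_j$ be the Euclidean norm of the vector of all $|\delta(Z)|$ with $Z$ at depth $j$. These sets $Z$ are disjoint, so the triangle inequality gives $B_{j+1}\leqslant\theta_jB_j+O(\sqrt{(\gamma+1)n})$, where $\theta_j=\sqrt{3}/2$ if $j\equiv1$ and $\theta_j=1$ otherwise. Hence $B_j^2=O((\gamma+1)n)$ for all $j$, and (ii) follows.
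\end{proof}

We turn to crossings between paths and cuts. Let $H$ be a graph cellularly embedded in a surface $\Sigma$ of Euler genus $\gamma$. Draw the dual $H^*$ so that each edge $e$ meets its dual $e^*$ in a common \emph{midpoint}. For $Z\subseteq V(H)$, let $\Sigma(Z)$ be the union of the open faces of $H^*$ that contain a vertex of $Z$ and of the open edges $e^*$ with $e\in E(Z)$.

For each $S\subseteq V(H)$, let $\Gamma_S$ be the boundary of a thin regular neighborhood of $H[S]$. It is a union of disjoint simple closed curves. It crosses each edge of $\delta(S)$ once, near its end in $S$, and each $e^*$ with $e\in E(S)$ twice, once on either side of the midpoint. It meets $H\cup H^*$ nowhere else. For curves $p$ and $q$, let $\iota(p,q)\in\{0,1\}$ be the parity of their number of crossings. Given $S$ and a path $P$ of $H$ with no end in $Z$, define
$$
\Phi_Z(S,P)=\sum_{p,q}\iota(p,q)\,,
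$$
where $p$ ranges over the components of $P\cap\Sigma(Z)$ and $q$ over those of $\Gamma_S\cap\Sigma(Z)$. The sum is taken in the integers. It counts the crossings inside $\Sigma(Z)$ that remain after crossings of the same two components are canceled in pairs.

For the next two lemmas, fix a partition of $V(H)$ into three possibly empty sets $A,B,C$. Suppose that $w\geqslant1$ edges join distinct sets, and that $H[A]$, $H[B]$, $H[C]$ have $c$ components in total. Let $\kappa=c+\gamma$. We consider all sets $S$, and all paths $P$ with both ends in $C$. Our aim is to glue $\Sigma(A)$ to $\Sigma(B)$ one point at a time.

Let $Y$ be the subgraph of $H^*$ formed by the duals of the $w$ edges. It has minimum degree at least $2$, because a closed walk in $H$ cannot change sets exactly once. The null-homologous elements of the cycle space of $H^*$ are the duals of the cuts of $H$, and those contained in $Y$ form a space of dimension $c-1$. So the cycle space of $Y$ has dimension less than $\kappa$. Hence $Y$ has fewer than $\kappa$ components, and $\sum_{f \in V(Y)}(\deg_Y(f)-2)<2\kappa$. Declare as \emph{nodes} the vertices of $Y$ of degree at least $3$, and one vertex in each component that is a cycle. Removing the $O(\kappa)$ nodes from the drawing of $Y$ leaves $O(\kappa)$ open arcs, which we call \emph{threads}. The two sides of a thread are its \emph{banks}. Each thread separates the same two of the sets $A,B,C$ along its whole length.

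Identify the threads with disjoint open intervals of positive reals, so that each of their points has a \emph{position}. Do this so that the midpoints have positions $1,\dots,w$, and so that the threads separating $A$ from $B$ lie below some number $t^* \geqslant 0$ and all others lie above it. The points of $\Gamma_S \cap Y$ then have non-integer positions. For a \emph{time} $t\in[0,t^*]$, let $\Sigma_t$ consist of $\Sigma(A)$, $\Sigma(B)$, and the points with position at most $t$. The components of $P\cap\Sigma_t$ are the \emph{segments present at time $t$}, and those of $\Gamma_S\cap\Sigma_t$ are the \emph{strands present at time $t$}. Some strands are closed curves. Every other strand, and every segment, has two \emph{ends}. Each end lies on a bank and has a position greater than $t$. We compare ends by their positions.

\begin{lem}\label{lem:parity}
There are a labeling $\lambda$ of all segments and strands with $2^{O(\kappa)}$ labels, and a function $\tau$ from pairs of labels to $\{0,1\}$, with the following properties. The label of a segment or strand determines the banks of its ends, in order of position. If a segment $p$ and a strand $q$ are present at the same time, then
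\begin{equation}\label{eq:parity}
\iota(p,q)\equiv\tau(\lambda(p),\lambda(q))+\sum_{x,y}[y<x] \pmod 2\,,
\end{equation}
where the sum is over all ends $x$ of $p$ and $y$ of $q$ that lie on a common bank.
\end{lem}

\begin{proof}
Let $\Sigma^\circ$ be obtained from $\Sigma$ by removing a small open disk around each node, avoiding $H$ and all $\Gamma_S$. On each bank draw an \emph{inner lane} and, slightly farther out, an \emph{outer lane}. These are arcs parallel to the thread with both endpoints on the boundary of $\Sigma^\circ$. As there are finitely many sets $S$, we can choose the lanes so that, between the two outer lanes of a thread, $H$ and each $\Gamma_S$ consist of arcs going straight across at a constant position.

Given a segment $p$, stop each of its ends at the inner lane, and continue along that lane in the direction of increasing position up to the boundary of $\Sigma^\circ$. Call the resulting curve $\hat p$. Given a strand $q$, define $\hat q$ in the same way using the outer lanes, with $\hat q=q$ if $q$ is closed. Let $X_{\mathrm{in}}$ and $X_{\mathrm{out}}$ be the sets of endpoints of the inner and outer lanes. Let $\lambda(p)$ record the banks of the ends of $p$ and the class of $\hat p$ in $H_1(\Sigma^\circ,X_{\mathrm{in}})$. Define $\lambda(q)$ likewise, using $H_1(\Sigma^\circ,X_{\mathrm{out}})$. Both spaces have dimension $O(\kappa)$, so there are $2^{O(\kappa)}$ labels. Since $X_{\mathrm{in}}$ and $X_{\mathrm{out}}$ are disjoint subsets of the boundary, $\iota(\hat p,\hat q)$ depends only on the two classes. This defines $\tau$.

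Suppose that $p$ and $q$ are present at time $t$. Their crossings lie outside the lanes and are also crossings of $\hat p$ and $\hat q$. All added portions of lanes have positions greater than $t$, and at such positions $p$ and $q$ reach a lane only at their ends. So the added portions of $\hat p$ do not meet $\hat q$. The portion of $\hat q$ added at an end $y$ crosses $\hat p$ once for each end $x>y$ of $p$ on the same bank. This gives \eqref{eq:parity}.
\end{proof}

\begin{lem}\label{lem:merge}
The matrix $\Phi_A+\Phi_B-\Phi_{A\cup B}$, with rows indexed by the sets $S$ and columns by the paths $P$ with both ends in $C$, is non-negative and has non-negative rank at most $2^{O(\kappa)}w^2\log^{1+\beta}(2w)$.
\end{lem}

\begin{proof}
Fix $S$ and $P$, and consider the sum of $\iota(p,q)$ over all segments and strands present at time $t$. It equals $\Phi_A+\Phi_B$ at time $0$ and $\Phi_{A\cup B}$ at time $t^*$. In between there are finitely many events, at distinct times. At each event two segments merge, or two strands merge, or a strand is replaced by a closed one. The last kind of event does not change the sum. When $p_1$ and $p_2$ merge into $p$, each strand $q$ present at that time accounts for a decrease of
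$$
\iota(p_1,q)+\iota(p_2,q)-\iota(p,q)=2\,\iota(p_1,q)\,(1-\iota(p,q))\,,
$$
and symmetrically when two strands merge.

For a segment $p$, let $x_0$ be the time at which it is first present, and let $x_1<x_2$ be the positions of its ends. Define $y_0$ and $y_1\leqslant y_2$ in the same way for a strand $q$, with $y_1=y_2=\infty$ if $q$ is closed. If $p$ arises from a merge, let $p_1$ be its constituent with ends at $x_0$ and $x_1$. Define $q_1$ similarly. Let
\begin{equation}\label{eq:K}
K(q,p)=(1-\iota(p,q))\Big([y_0<x_0<y_1]\,\iota(p_1,q)+[x_0<y_0<x_1]\,\iota(p,q_1)\Big),
\end{equation}
where a summand is omitted if $p_1$ or $q_1$, respectively, is undefined. Then
$$
(\Phi_A+\Phi_B-\Phi_{A\cup B})(S,P)=2\sum_{q}\sum_{p}K(q,p)\,,
$$
where $q$ ranges over the strands of $\Gamma_S$ and $p$ over the segments of $P$ that are present at some time. The first range depends only on $S$ and the second only on $P$. It therefore suffices to bound $\rk(K)$.

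Whenever one of the brackets in \eqref{eq:K} is non-zero, Lemma~\ref{lem:parity} applies to the two values of $\iota$ that it multiplies. So we may evaluate every $\iota$ in \eqref{eq:K} by formula \eqref{eq:parity}. In particular, if $x_0=0$ then the column of $p$ is determined by $x_1$, $x_2$ and $\lambda(p)$. These columns contribute at most $2^{O(\kappa)}w^2$.

Divide the other columns into $2^{O(\kappa)}$ classes according to $\lambda(p)$ and $\lambda(p_1)$, and fix a non-empty class. By \eqref{eq:parity} and \eqref{eq:K}, on this class $K(q,p)=k_q(x_0,x_1,x_2)$ for a function $k_q$ that depends only on the comparisons between the $x_i$ and the $y_j$. The same formulas define $k_q \geqslant 0$ on all integer triples $1\leqslant x_0<x_1<x_2\leqslant w'$, where $w'$ is the least power of $2$ with $w' \geqslant w$.

For such a triple, let $u$ be the largest power of $2$ such that $x_0,x_1,x_2$ lie in three distinct intervals $I_0,I_1,I_2$ of the form $\{ju+1,\dots,(j+1)u\}$. The resulting cubes $I_0\times I_1\times I_2$ partition the triples. By the maximality of $u$, two of the three intervals are adjacent, so there are $O((w/u)^2)$ cubes of side $u$. We claim that the restrictions of the functions $k_q$ to one such cube form a matrix of non-negative rank at most $3u^2+4\rk(M_u)$. By Lemma~\ref{lem:three}, summing over the cubes, the $O(\log (2w))$ values of $u$ and the classes then completes the proof.

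If some $\conv(I_i)$ contains none of $y_0,y_1,y_2$, then $k_q$ does not depend on $x_i$ on the cube. Otherwise $y_i\in\conv(I_i)$ for $i=0,1,2$. In this case $y_0>0$ and $q$ is not closed, so $q$ arises from a merge. The only comparisons that vary on the cube are $a_i=[y_i<x_i]$ for $i=0,1,2$, and the two brackets in \eqref{eq:K} equal $a_0$ and $1-a_0$. For $i=1,2$, let $\varepsilon_i=1$ if the ends $x_i$ and $y_i$ lie on a common bank, and $\varepsilon_i=0$ otherwise. Modulo $2$, formula \eqref{eq:parity} reads
$$
\iota(p,q)\equiv\sigma+\varepsilon_1a_1+\varepsilon_2a_2\,,\quad
\iota(p_1,q)\equiv\sigma'+\varepsilon_1a_1\,,\quad
\iota(p,q_1)\equiv\sigma''+\varepsilon_1a_1\,,
$$
where $\sigma,\sigma',\sigma'',\varepsilon_1,\varepsilon_2$ depend only on $q$, the class and the cube. Hence $k_q$ is the indicator function of the system
$$
\varepsilon_1a_1+\varepsilon_2a_2\equiv\sigma\,,\qquad (\sigma'+\sigma'')a_0+\varepsilon_1a_1\equiv1+\sigma'' \pmod 2\,.
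$$
If one of $\varepsilon_1$, $\varepsilon_2$, $\sigma'+\sigma''$ is even, then again $k_q$ does not depend on some $x_i$. Otherwise the system prescribes $a_0+a_1$ and $a_1+a_2$. Reversing the order of $I_i$ replaces $a_i$ by $1-a_i$. So after possibly reversing $I_0$ or $I_2$ or both, the system becomes $a_0=a_1=a_2$, and $k_q$ is a row of $M_u$.

Thus each $k_q$ is either a non-negative function of two coordinates, or a row of one of four reflected copies of $M_u$. The functions of the first kind are generated by $3u^2$ non-negative vectors, and the claim follows.
\end{proof}

Combining Lemmas~\ref{lem:decomposition} and~\ref{lem:merge} gives the factorization that replaces the vertex deletions of~\cite{FHJP17}.

\begin{lem}\label{lem:cycles}
Let $G=(V,E)$ be an $n$-vertex graph of maximum degree at most $3$, cellularly embedded in a surface $\Sigma$ of Euler genus $\gamma$, and let $\omega$ be a non-zero linear form on $H_1(\Sigma)$. For sets $R\subseteq V$ such that $G[R]$ has no $\omega$-odd cycle, and for $\omega$-odd cycles $D$ with a marked vertex $v$, let
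$$
Q(R,(D,v))=|E(D)\cap\delta(R)|-2[v\in R]\,.
$$
Then $Q\geqslant0$ and $\rk(Q)\leqslant2^{O(\gamma)}n\log^{2+\beta}n$.
\end{lem}

\begin{proof}
Let $H$ be the preimage of $G$ in the double cover defined by $\omega$. The cycle $D$ lifts to a path $P$ of $H$ joining the two preimages of $v$. The preimage of $G[R]$ is the disjoint union of two copies $H[R_0]$ and $H[R_1]$ of $G[R]$, with no edge between them. Let $m(S,P)=|E(P)\cap\delta(S)|$. Each $R_i$ contains exactly $[v\in R]$ ends of $P$, so $m(R_i,P) \bmod 2=[v\in R]$. Also, $m(R_0,P)+m(R_1,P)=|E(D)\cap\delta(R)|$. Hence $Q(R,(D,v))=Q'(R_0,P)+Q'(R_1,P)$, where
$$
Q'(S,P)=m(S,P)-(m(S,P)\bmod 2)\,.
$$
It suffices to bound $\rk(Q')$, with $S$ ranging over all subsets of $V(H)$.

For $Z\subseteq V\setminus\{v\}$, write $\Phi(Z)$ for $\Phi_{\tilde Z}(S,P)$, where $\tilde Z$ is the preimage of $Z$. For $u\in V$, let $\nu(u)$ be the number of crossings of $P$ and $\Gamma_S$ in the two faces of $H^*$ that contain a preimage of $u$. Then $m=m(S,P)=\sum_u\nu(u)$.

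Let $\mathcal{D}$ be given by Lemma~\ref{lem:decomposition}. A non-leaf $Z\in\mathcal{D}$ with children $Z_1,Z_2$ defines a partition $Z_1,Z_2,V\setminus Z$ of $V$. Let $A_Z$ and $B_Z$ be the two sets of this partition that avoid $v$. Then $A_Z\cup B_Z$ is $Z$ if $v\notin Z$, and is $V\setminus Z_i$ if $v\in Z_i$. Since $\Phi(\emptyset)=0$, the middle sum below telescopes to $\sum_{u\neq v}\Phi(\{u\})-\Phi(V\setminus\{v\})$, and so
\begin{align*}
Q'(S,P)={}&\sum_{u\neq v}\big(\nu(u)-\Phi(\{u\})\big)\\
&+\sum_{Z \text{ non-leaf}}\big(\Phi(A_Z)+\Phi(B_Z)-\Phi(A_Z\cup B_Z)\big)\\
&+\big(\Phi(V\setminus\{v\})+\nu(v)-(m\bmod2)\big)\,.
\end{align*}
We bound the three lines separately.

In the first line, the term of $u$ is non-negative. It depends on $P$ only through the edges of $P$ at the two preimages of $u$, so it has $O(1)$ distinct columns. This line contributes $O(n)$.

In the second line, fix $Z$ and divide the columns according to which of $Z_1,Z_2,V\setminus Z$ contains $v$. Apply Lemma~\ref{lem:merge} to the preimages of these three sets. They induce at most $2(1+1+12)$ components, and at most $2(|\delta(Z_1)|+|\delta(Z_2)|)$ edges join them. By Lemma~\ref{lem:decomposition}(ii), this line contributes at most
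$$
2^{O(\gamma)}\log^{1+\beta}n\cdot\sum_{Z\in\mathcal{D}}|\delta(Z)|^2\leqslant2^{O(\gamma)}n\log^{2+\beta}n\,.
$$

In the third line, $\Phi(V\setminus\{v\})+\nu(v)$ is a non-negative integer with the same parity as $m$. So the line is non-negative, and is determined by this integer. Apply Lemma~\ref{lem:parity} with $C$ the preimage of $v$ and $B=\emptyset$. Then $P$ has a single segment, and the line depends on $P$ only through $v$, the first and last edges of $P$, and the label of that segment. It contributes at most $2^{O(\gamma)}n$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $|V|\geqslant2$. Replace each vertex of degree $d\geqslant4$ by a path on $d$ vertices, which take over its edges in their cyclic order. The new graph embeds in the same surface and has at most $2|E|=O(|V|+g)$ vertices, by Euler's formula. Its spanning trees containing all the new edges define a face of its spanning tree polytope that projects onto $\stp(G)$. So we may assume that $G$ has maximum degree at most $3$ and is cellularly embedded in a surface $\Sigma$ of Euler genus $\gamma\leqslant2g$. Let $n=|V|$. By Theorem~\ref{thm:slack}, it suffices to show that $\rk(S_G)\leqslant2^{O(\gamma)}n\log^{2+\beta}n$.

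Fix a vertex $r$, and orient every spanning tree $T$ away from $r$. Every other vertex has exactly one incoming arc, so
\begin{equation}\label{eq:arcs}
S_G(U,T)=|\{\text{arcs of $T$ entering $U$}\}|-[r\notin U]\,.
\end{equation}
A matrix that counts the arcs lying both in a set determined by the row and in a set determined by the column has non-negative rank at most $2|E|=O(n)$. This takes care of the rows with $r\in U$. If $r\notin U$, let $R$ be the vertex set of the component of $G-U$ containing $r$. Every arc leaving $R$ enters $U$, so $S_G(U,T)-S_G(V\setminus R,T)$ counts the arcs of $T$ entering $U$ from outside $R$. At an additional cost of $O(n)$, we may therefore restrict to rows $U=V\setminus R$ where $r\in R$ and $G[R]$ is connected. These rows are of two kinds.

\smallskip
\emph{First, suppose that every cycle of $G[U]$ is null-homologous.} Let $F_U$ be the set of faces all of whose vertices are in $U$. Every element of the cycle space of $G[U]$ is the boundary of a set of faces. As $G[R]$ is connected, this set contains either all or none of the faces incident with $R$. Taking the complement if necessary, it is a subset of $F_U$. Comparing dimensions, we get $|F_U|\geqslant|E(U)|-|U|+1$. Now write
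$$
S_G(U,T)=\big(|F_U|-|E(U)|+|U|-1\big)+\big(|E(U)\setminus T|-|F_U|\big)\,.
$$
The first term is non-negative and independent of $T$.

For the second term, note that the duals of the edges in $E\setminus T$ form a connected spanning subgraph of $G^*$. Indeed, a non-empty cut of $G^*$ corresponds to a non-zero element of the cycle space of $G$, which cannot be contained in $T$. Choose a spanning tree of this subgraph, root it at a face $f_0$ incident with $r$, and assign each of its edges to its end farther from $f_0$. Since $f_0 \notin F_U$, each face of $F_U$ is assigned exactly one edge, and that edge is in $E(U)\setminus T$. So the second term counts the edges of $E(U)\setminus T$ that are either unassigned or assigned to a face outside $F_U$. For each edge outside $T$ there are at most three possible states, and the state depends only on $T$. Hence the rows of the first kind have non-negative rank at most $3|E|+1$.

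\smallskip
\emph{Second, suppose that some cycle of $G[U]$ is not null-homologous.} The parity of crossings with this cycle is a non-zero linear form $\omega$ on $H_1(\Sigma)$. The cycle is disjoint from $G[R]$, so $G[R]$ has no $\omega$-odd cycle. There are fewer than $2^\gamma$ choices for $\omega$, so it is enough to treat the rows with a given $\omega$.

The fundamental cycles of $T$ span the cycle space. So we can choose, depending only on $T$ and $\omega$, an edge $vv'\notin T$ whose fundamental cycle $D$ is $\omega$-odd. Let $z$ be the vertex of $D$ closest to $r$ in $T$. Let $P_0,P_1,P_2$ be the directed paths of $T$ from $r$ to $z$, from $z$ to $v$, and from $z$ to $v'$. They are edge-disjoint. Write $\rho(a)=[a\in R]$. On a directed path from $a$ to $b$, the number of arcs leaving $R$ minus the number entering $R$ is $\rho(a)-\rho(b)$. So the number of arcs of $P_0$ leaving $R$ is $1-\rho(z)$ plus the number entering $R$. Likewise, the number of arcs of $P_1\cup P_2$ leaving $R$ is
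\begin{multline*}
\tfrac12\big(|E(D)\cap\delta(R)|-|\rho(v)-\rho(v')|\big)+\rho(z)-\tfrac12\big(\rho(v)+\rho(v')\big)\\
=\tfrac12|E(D)\cap\delta(R)|+\rho(z)-\max\{\rho(v),\rho(v')\}\,.
\end{multline*}
Substituting in \eqref{eq:arcs}, we obtain
\begin{align*}
S_G(U,T)={}&|\{\text{arcs of $T$ outside $P_0\cup P_1\cup P_2$ leaving $R$}\}|\\
&+|\{\text{arcs of $P_0$ entering $R$}\}|\\
&+\tfrac12\big(|E(D)\cap\delta(R)|-2\max\{\rho(v),\rho(v')\}\big)\,.
\end{align*}
The first two terms have non-negative rank $O(n)$. For the third, subdivide every edge of $G$ once, add to $R$ the new vertices that have a neighbor in $R$, and mark on $D$ the new vertex of $vv'$. This creates no new cycle inside $R$ and does not change $|E(D)\cap\delta(R)|$. The marked vertex lies in the enlarged set exactly when $\max\{\rho(v),\rho(v')\}=1$. Thus the third term is half the corresponding entry of the matrix $Q$ of the subdivided graph. By Lemma~\ref{lem:cycles}, it has non-negative rank at most $2^{O(\gamma)}n\log^{2+\beta}n$. Since $2+\beta<4$, the theorem follows.
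\end{proof}

It remains to add the apex vertices.

\begin{proof}[Proof of Theorem~\ref{thm:apex}]
Let $\fp(G)$ be the convex hull of the characteristic vectors of the forests of $G$. It has $\stp(G)$ as a face. Aprile et al.~\cite{AFHJW21} proved that $\xc(\fp(G))\leqslant\xc(\fp(G-v))+2(|E|+|V|)$ for every graph $G=(V,E)$ and every $v \in V$.

We may assume that $X\neq V$. Add edges to $G-X$ to obtain a connected graph $G'$ in the same surface. Then $\fp(G-X)$ is a projection of $\{(x,y) \mid 0\leqslant x\leqslant y,\ y\in\stp(G')\}$. Therefore
$$
\xc(\stp(G))\leqslant\xc(\stp(G'))+2|E(G')|+2|X|(|E|+|V|)\,.
$$
As $|E(G')|=O(|V|+g)$ and $|E|\leqslant|E(G')|+k|V|$, the result follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
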